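\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{$p$-adic monodromy and the width of the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
We prove the $p$-adic local monodromy theorem for differential equations that converge on no annulus at all, and we find its exact form on an annulus of prescribed width.

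\subsection{}
Let $k$ be a perfect field of characteristic $p$, let $\sI$ be the inertia group of $k((z))$, and let $\sE^\dagger\subset\sR$ be the bounded Robba ring and the Robba ring. The local monodromy theorem says that a differential module over $\sR$ with a Frobenius structure is quasi-unipotent. It was conjectured by Crew \cite{Cr} and proved by Andr\'e \cite{A}, Mebkhout \cite{Me} and Kedlaya \cite{K1}. In Andr\'e's form \cite[7.1.1]{A}, it says that these modules make up a tannakian category with group $\sI\times\bG_a$.

Kedlaya has since extended it to fake annuli \cite{K3}, to families \cite{K6}, and, as regards wild ramification, to solvable modules without Frobenius structure \cite{K4,K5}. All these results assume overconvergence: the polar coefficients of the equation decrease geometrically. Kramer-Miller has studied slower decay for equations with bounded coefficients. He describes it in terms of ramification in the unit-root case \cite{KM1}, and shows that in rank one a decay $O(m^{-c})$ with $c>1$ forces overconvergence \cite[Prop.~1.6]{KM2}.

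We treat equations of any rank whose coefficients are \emph{neither overconvergent nor bounded}. A \emph{weight} is a concave, increasing, unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(x)=o(x)$. We put
\[
\sR_\omega=\Big\{\sum_{m\in\Z}a_mz^m\ :\
\begin{array}{ll}
|a_m|=O(p^{C\omega(m)})&\text{for some }C,\\
|a_{-m}|=O(p^{-L\omega(m)})&\text{for every }L,
\end{array}\quad m\to+\infty\Big\}.
\]
Since $\omega$ is subadditive, this is a ring. It contains $\sE^\dagger$, and every finite subset of $\sR$ lies in some $\sR_\omega$. For $\omega(x)=\log(1+x)$, it consists of the series with polynomial growth on one side and rapid decay on the other. A general element of $\sR_\omega$ converges at no point.

A finite separable extension of $\bar k((z))$ lifts to an extension $\sE'^\dagger$ of $\sE^\dagger$. We write $\sR'_\omega=\sR_\omega\otimes_{\sE^\dagger}\sE'^\dagger$.

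\begin{thm}\label{mono}
For a weight $\omega$, the following are equivalent.

a) Every free differential module of finite rank over $\sR_\omega$ that admits a Frobenius structure has a basis of solutions in some $\sR'_\omega[\log z]$.

b) $\log x=O(\omega(x))$ as $x\to\infty$.

\noindent When they hold, these modules form a tannakian category with group $\sI\times\bG_a$, and each of them comes from $\sE^\dagger$.
\end{thm}

Under b), we also extend Kedlaya's theorem on solvable modules without Frobenius structure to $\sR_\omega$ (Theorem \ref{wild}).

\subsection{}
An equation over $\sR_\omega$ has no generic discs on which to measure convergence, and no extension to the completion of $\sE^\dagger$ on which to take Frobenius slopes. We therefore truncate its polar part at order $2^j$ and look at the result on an annulus at distance about $\omega(2^j)/2^j$ from the boundary. The truncated equations satisfy the Frobenius relation up to very small errors. We keep track of these with moderate and negligible sequences, in the manner of Colombeau \cite{Co}. The bounds of Dwork and Robba \cite{DR} show that such errors hardly move the radii of convergence.

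For the wild part, we bring the truncations back to a fixed annulus by Frobenius antecedents \cite{CD} and take an ultraproduct. The result is a solvable module over the Robba ring of a larger field, and we apply Kedlaya's theorem to it. (Our argument thus depends on the classical theory.) For the tame part, we adapt Dwork's approach \cite{Dw} to the exponents of Christol and Mebkhout \cite{CM}. This gives approximate solutions at each scale, which we then glue.

\subsection{}
In the other direction, let $\sR_s$ be the ring of analytic functions on the fixed annulus $p^{-s}<|z|<1$.

\begin{thm}\label{thick}
Let $0<s<\infty$ and $\lambda_s=p/((p-1)s)$. Restriction to $\sR$ is an equivalence between the differential modules over $\sR_s$ admitting a Frobenius structure and those over $\sR$ that admit one and have all their $p$-adic slopes $\le\lambda_s$. The tannakian group of this category is $(\sI/\sI^{>\lambda_s})\times\bG_a$.
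\end{thm}

Here $\sI^{>\lambda}$ is the closure of the union of the upper ramification groups of index $>\lambda$. Andr\'e's theorem, which we use to identify the group, is the limit $s\to0$. Kedlaya \cite[\S6.4]{K2} gave a bound for the highest slope in terms of the convergence of a Frobenius structure. Conversely, Belvotagi \cite{Be} recently constructed models, with bounds on the connection, on an annulus depending only on $p$, the rank and the highest slope. Theorem \ref{thick} gives the optimal annulus and shows that it does not depend on the rank. Its proof is short and rests on the antecedent theorem of Christol and Dwork.

\subsection{}
We use the following conventions. Let $\bar K$ be an algebraic closure of $W(k)[1/p]$, with $|p|=1/p$ and $v=-\log_p|\cdot|$. Each of the rings above is the union, over the finite extensions $K$ of $W(k)[1/p]$ in $\bar K$, of the corresponding rings with coefficients in $K$.

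Fix an isometric automorphism $\sigma$ of $\bar K$ lifting the $q$-th power map, where $q=p^h>1$. Put $\phi(\sum a_mz^m)=\sum\sigma(a_m)z^{qm}$ and $\theta=z\,d/dz$. A differential module is free of finite rank $n$, and is given by $\nabla=\theta+N$ on column vectors. It \emph{admits a Frobenius structure} if, after replacing $\phi$ by a power, there is an invertible matrix $A$ with
\[
\theta A+NA=qA\phi(N).
\]
For a module over $\sR_s$, the matrix $A$ is taken over $\sR_{s/q}$.

\section{Radii of convergence}

\subsection{Reminders}
The annulus over an interval $I$ is defined by $v(z)\in I$. The Gauss norms are $|\sum a_mz^m|_\rho=\sup_m|a_m|p^{-m\rho}$.

Let $N$ be an analytic $n\times n$ matrix on such an annulus, over any complete field of characteristic $(0,p)$. Let $G_i$ be the matrix of $\binom{\nabla}{i}$ on the basis vectors, and put
\[
T(z,x)=\sum_{i\ge0}G_i(z)x^i,\qquad
f_N(\rho)=\max\Big(0,\ \limsup_i\tfrac1i\log_p|G_i|_\rho\Big).
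\]
Then $p^{-f_N(\rho)}$ is the intrinsic generic radius of convergence. It depends only on the module, and it is the same for the dual. We have
\begin{equation}\label{taylor}
(1+x)\,\partial_xT=T\cdot N((1+x)z),
\end{equation}
and $T^{-1}$ is the transpose of the Taylor matrix of the dual. We use four known facts.

\smallskip
$R_1)$ The function $f_N$ is continuous, convex and piecewise affine, with slopes in $\frac1{n!}\Z$ \cite[11.3.2]{K5}.

\smallskip
$R_2)$ There is a constant $c$ depending only on $n$ such that, if $\Lambda\ge\max(1,|N|_\rho)$, then $|G_i|_\rho\le(2i\Lambda)^c\,p^{\,if_N(\rho)}$ for all $i\ge1$ (\cite{DR}; see also \cite[Ch.~18]{K5}).

\smallskip
$R_3)$ Let $g$ be the radius function of the pullback by $z\mapsto z^p$. Then
\[
g(\rho/p)\le\max\big(f_N(\rho)/p,\ f_N(\rho)-1\big),
\]
with equality if $f_N(\rho)\ne p/(p-1)$. This pullback is an equivalence from the modules over $pI$ with $f<p/(p-1)$ to the modules over $I$ with $f<1/(p-1)$. Its inverse is the \emph{antecedent} (\cite{CD}, \cite[\S\S10.3--10.5]{K5}). We use it only over discretely valued fields, where vector bundles on annuli are free.

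\smallskip
$R_4)$ Let $g_1$ and $g_2=(1+x)g_1$ be two maps from another annulus to this one, with $v(x)>f_N(v(g_1))$ everywhere. Then $T(g_1,x)$ is a horizontal isomorphism from the pullback by $g_2$ to the pullback by $g_1$. This is Taylor's formula.

\subsection{Perturbation}
\begin{lemma}\label{pert}
Let $m$ be a power of $p$, let $\Lambda\ge\max(1,|N|_\rho)$, and put $B=(2m\Lambda)^c$.

a) We have $\;-\dfrac1m\le\dfrac1m\log_p\max_{i\le m}|G_i|_\rho-f_N(\rho)\le\dfrac{\log_pB}m$.

b) Suppose that $\delta=|N'-N|_\rho<1/(mB^2)$. Then
\[
|G'_i-G_i|_\rho\le\delta mB^3p^{\,if_N(\rho)}\quad(i\le m),\qquad
f_{N'}(\rho)\le f_N(\rho)+\frac{1+\log_pB}m .
\]
\end{lemma}

\begin{proof}
a) The upper bound follows from $R_2)$. Put $D=z^{-1}\nabla$. By the Leibniz rule, the operator $z^mD^m=m!\binom\nabla m$ has norm at most $|m!|\max_{i\le m}|G_i|_\rho$. Hence $\limsup_i|i!\,G_i|_\rho^{1/i}$ is at most the $m$-th root of this number. The lower bound follows, since $v(i!)/i\to1/(p-1)$ and $v(m!)=(m-1)/(p-1)$.

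b) Work modulo $x^{m+1}$, with the Gauss norm for which $|x|=p^{-f_N(\rho)}\le1$. The matrices $T^{\pm1}$ have norm at most $B$, and integration in $x$ has norm at most $m$. Write $T'=ZT$. By \eqref{taylor},
\[
Z=1+\int_0^xZ\,T\cdot(N'-N)((1+x)z)\cdot T^{-1}\,\frac{dx}{1+x}.
\]
So $|Z-1|\le\delta mB^2<1$, which gives the first inequality. It also gives $|T'|\le B$. The second inequality then follows from the lower bound in a), applied to $N'$.
\end{proof}

\section{Weighted Robba rings and coherent sequences}

Until \S\ref{necessity}, the weight satisfies $\log x=O(\omega(x))$.

\subsection{Moderate and negligible sequences}
Put $w_j=\omega(2^j)$ and $r_j=w_j/2^j$. Then
\[
w_j\le w_{j+1}\le2w_j,\qquad r_j/2\le r_{j+1}\le r_j,\qquad r_j\to0,\qquad j=O(w_j).
\]
Only large values of $j$ will matter. A sequence of numbers is \emph{moderate} if it is $O(p^{Cw_j})$ for some $C$. It is \emph{negligible} if it is $O(p^{-Lw_j})$ for every $L$. The sequences $p^j$ and $1/r_j$ are moderate. If $\epsilon_j$ is negligible, so is $\sum_{i\ge j}|\epsilon_i|$.

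\begin{defn}
A \emph{window} is a compact interval $I\subset(1,\infty)$. A sequence $x=(x_j)$ of Laurent series $x_j=\sum_mx_{j,m}z^m$ is \emph{moderate} (resp.\ \emph{negligible}) if, for every window $I$, the series $x_j$ converges over $r_jI$ for large $j$ and $\sup_{\rho\in r_jI}|x_j|_\rho$ is moderate (resp.\ negligible). We write $x\approx y$ if $x-y$ is negligible. A moderate sequence is \emph{coherent} if $(x_{j+1})\approx(x_j)$.
\end{defn}

For a sequence of functions of $\rho$, the words ``on the window $I$'' mean uniformly for $\rho\in r_jI$.

The moderate sequences form a ring, in which the negligible ones are an ideal and the coherent ones a subring. All three classes are stable under $\theta$ and $\phi$. A moderate matrix $U$ is called \emph{invertible} if $UV\approx1$ for some moderate $V$. On each window, $U_j$ is then invertible for large $j$, and $U^{-1}\approx V$.

Let $x$ be moderate and let $I$ be a window. Enlarging $I$ by some $\delta>0$ at both ends, we find a constant $C$ such that, for large $j$ and all $L$,
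\begin{equation}\label{tail}
\Big|\sum_{|m|>L2^j}x_{j,m}z^m\Big|_\rho\le p^{(C-\delta L)w_j}\qquad(\rho\in r_jI).
\end{equation}
Therefore a moderate $x$ is negligible if and only if $\max_{|m|\le L2^j}|x_{j,m}|$ is negligible for every $L$.

\subsection{Passage to the limit}
\begin{prop}\label{dict}
a) A coherent sequence with coefficients in $K$ converges coefficientwise to an element of $\sR_\omega$. The map $\lim$ is a ring homomorphism commuting with $\theta$ and $\phi$. Its kernel consists of the negligible sequences.

b) Let $a\in\sR_\omega$ satisfy $|a_m|=O(p^{\omega(m)})$ as $m\to+\infty$. Then the truncations $\sum_{m\ge-2^j}a_mz^m$ form a coherent sequence.
\end{prop}

\begin{proof}
a) Put $\epsilon_i=|x_{i+1}-x_i|_{2r_i}$. For $i\ge j$ and $|m|\le L2^j$, we have $|x_{i+1,m}-x_{i,m}|\le\epsilon_ip^{2Lw_i}$. So the limits $a_m=\lim_jx_{j,m}$ exist, and
\begin{equation}\label{close}
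\max_{|m|\le L2^j}|a_m-x_{j,m}|\quad\text{is negligible for every }L.
\end{equation}
With \eqref{tail}, this identifies the kernel.

For $2^{j-1}<m\le2^j$, we get $|a_m|\le p^{O(w_j)}$, and $w_j\le2\omega(m)$. This is the growth condition.

For the decay condition, let $\beta>1$. Choose $C$ with $|x_j|_{\beta r_j}\le p^{Cw_j}$, and then $L\ge\max(1,4C/\beta)$. For $L2^{j-1}<m\le L2^j$, we have
\[
|x_{j,-m}|\le p^{Cw_j-\beta r_jm}\le p^{-\beta Lw_j/4}.
\]
By \eqref{close}, the same bound holds for $a_{-m}$ when $j$ is large. Since $\omega(m)\le Lw_j$ and $\beta$ is arbitrary, the limit lies in $\sR_\omega$.

It remains to check products. Let $y$ be coherent with limit $\sum b_mz^m$. Fix $m$, and consider $\sum_lx_{j,l}\,y_{j,m-l}$. Estimate one factor at $2r_j$ and the other at $3r_j$, according to the sign of $l$. This bounds the term of index $l$ by $p^{Cw_j-|l|r_j}$, with $C$ independent of $j$ and $l$. So the terms with $|l|>(C+1)2^j$ tend uniformly to $0$. By \eqref{close}, the other terms differ negligibly from $a_lb_{m-l}$. The sum therefore tends to $\sum_la_lb_{m-l}$.

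b) By concavity, $\omega(m)-r_jm\le w_j$ for all $m\ge0$. Also $|z^{-m}|_\rho\le p^{2\beta w_j}$ for $0\le m\le2^{j+1}$ and $\rho\le\beta r_j$. So the truncations are moderate. They are coherent because $\sup_{m>2^j}|a_{-m}|$ is negligible.
\end{proof}

Multiplying $\omega$ by a constant $\ge1$ does not change $\sR_\omega$, and it preserves coherence and negligibility. In this way we may assume that b) applies to any given finite subset of $\sR_\omega$. We then say that $\omega$ is \emph{adapted} to that subset. By a), every identity between its elements formed with sums, products, $\theta$ and $\phi$ holds up to $\approx$ for their truncations.

\subsection{Finite base changes}
A \emph{cover of order $e\ge1$} is a polynomial
\[
P(u)=u^e(c_0+c_1u+\cdots),\qquad c_0\ne0,
\]
whose coefficients are Teichm\"uller lifts of elements of $\bar k$ and whose reduction $\bar P$ has nonzero derivative. Every finite separable extension of $\bar k((z))$ has the form $\bar k((u))$ with $z=\bar P(u)$ for such a $P$, and $z=P(u)$ defines the corresponding extension $\sE^\dagger_u$ of $\sE^\dagger_z$ (cf.\ \cite[6.2]{A}). The same holds over any algebraically closed residue field.

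The pullback of a connection matrix is
\[
P^*N=\frac{uP'(u)}{P(u)}\,N(P(u)).
\]
For $\rho>0$ it satisfies
\begin{equation}\label{pull}
|P^*N|_\rho\le|N|_{e\rho},\qquad f_{P^*N}(\rho)\le f_N(e\rho).
\end{equation}

\begin{lemma}\label{cover}
The substitution $z=P(u)$ identifies $\sR'_\omega$ with the ring $\sR_{\omega,u}$ in the variable $u$. It identifies $\sR'_\omega[\log z]$ with $\sR_{\omega,u}[\log u]$.
\end{lemma}

\begin{proof}
On the open unit disc, $|P/(c_0u^e)-1|<1$. By successive approximation, a function $x(u)$ over a compact interval $I\subset(0,\infty)$ can be written uniquely as $\sum_{0\le i<e}u^ix^{(i)}(P(u))$, with $x^{(i)}$ analytic over $eI$. Moreover $|x|_\rho=\max_ip^{-i\rho}|x^{(i)}|_{e\rho}$.

Now consider sequences. If the $x^{(i)}$ are coherent, so is $x$. If $x$ is coherent, the $x^{(i)}$ are coherent for the weight $e\omega$. The same holds for negligibility. By \ref{dict}, applied to all multiples of $\omega$, the ring $\sR_{\omega,u}$ is a free $\sR_\omega$-algebra with basis $1,\dots,u^{e-1}$. This is also a basis of $\sE^\dagger_u$ over $\sE^\dagger_z$, whence the first assertion.

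Finally, $\log(P/(c_0u^e))$ is a power series with bounded derivative. Its coefficients are therefore $O(m)$, so it lies in $\sR_{\omega,u}$.
\end{proof}

\section{The slope of a solvable module}

In this section and the next, the terms $N_j$ of a sequence of connection matrices are analytic on the whole punctured unit disc, except in \ref{stable}. This is the case for truncations and for their pullbacks by covers.

\subsection{}
\begin{lemma}\label{stable}
If $N\approx N'$ are moderate, then $f_{N_j}-f_{N'_j}$ is negligible on every window. This holds uniformly in any family for which the bounds on $N$, $N'$ and $N-N'$ are uniform.
\end{lemma}

\begin{proof}
Given $L$, take $m=p^{\lceil Lw_j\rceil}$ in \ref{pert} b). Then $mB^2$ is moderate, so the hypothesis holds for large $j$. By symmetry, $|f_{N_j}-f_{N'_j}|=O(w_jp^{-Lw_j})$.
\end{proof}

\begin{defn}
A coherent sequence $N$ of connection matrices is \emph{solvable} if $f_{N_j}\to0$ on every window.
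\end{defn}

By \eqref{pull}, if $N$ is coherent and solvable, so is $P^*N$ for every cover $P$.

\begin{prop}\label{slope}
Let $N$ be coherent and solvable.

a) There is a number $b(N)\in\frac1{n!}\Z_{\ge0}$ such that $f_{N_j}(\rho)-b(N)\rho$ is negligible on every window.

b) For each $e$, there are an index $j_0$ and a negligible sequence $\eta_j$ such that
\[
f_{P^*N_j}(\rho)\ge b(P^*N)\,\rho-\eta_j
\]
for all $j\ge j_0$, all $\rho\ge2r_j$ and all covers $P$ of order $e$.
\end{prop}

\begin{proof}
Write $f_j=f_{N_j}$ and fix $\lambda>1$. Put $\rho_j=\lambda(1+2^{-j})r_j$ and $\delta_j=2^{-j-1}r_{j+1}$. Then $\rho_{j+1}\le\rho_j-\delta_j$, and $1/\delta_j$ is moderate. By \ref{stable}, there is a negligible $\epsilon_j$ with $|f_{j+1}-f_j|\le\epsilon_j$ on $[\rho_j-\delta_j,\rho_j]$.

Let $s_j$ be the right derivative of $f_j$ at $\rho_j$. Let $t_j$ be the slope of the chord of $f_{j+1}$ over $[\rho_{j+1},\rho_j]$. Comparing the chords of $f_{j+1}$ and $f_j$ over $[\rho_j-\delta_j,\rho_j]$, we get by convexity
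\[
s_{j+1}\le t_j\le s_j+2\epsilon_j/\delta_j .
\]
Choose $j_0\ge2$ such that $2\epsilon_j/\delta_j<1/(2\,n!)$ for $j\ge j_0$. By $R_1)$, the sequence $(s_j)_{j\ge j_0}$ is nonincreasing. Since $f_j(\rho_j)\to0$, telescoping gives
\begin{equation}\label{tele}
\Big|f_j(\rho_j)-\sum_{i\ge j}t_i(\rho_i-\rho_{i+1})\Big|\le\eta_j:=\sum_{i\ge j}\epsilon_i .
\end{equation}

Suppose that $s_j<0$ for some $j\ge j_0$. Then $t_i\le-1/(2\,n!)$ for all $i\ge j$, and \eqref{tele} makes $f_i(\rho_i)$ negative for large $i$. This is absurd. So $s_j$ is eventually equal to some $b\in\frac1{n!}\Z_{\ge0}$. It follows that $t_j-b$ is negligible, and hence so is $f_j(\rho_j)-b\rho_j$.

The graph of $f_j$ lies above its tangent at $\rho_j$. So $f_j(\rho)-b\rho$ is bounded below, for all $\rho$, by a negligible sequence. Evaluating at the points attached to another value of $\lambda$, and exchanging the two values, we see that $b$ does not depend on $\lambda$. Convexity between two such points gives the upper bound in a).

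For b), take $\lambda=3/2$, so that $\rho_j\le2r_j$. For \emph{every} $j\ge j_0$, we have $s_j\ge b$ and $t_j\ge b$. Thus \eqref{tele} and the tangent at $\rho_j$ give $f_j(\rho)\ge b\rho-\eta_j$ for $\rho\ge\rho_j$. Apply this to $P^*N$. By \eqref{pull} and \ref{stable}, the same $\epsilon_j$ serves for all covers of order $e$, and therefore so do $j_0$ and $\eta_j$.
\end{proof}

We call a module over $\sR_\omega$ \emph{solvable} if the truncations of its matrix form a solvable sequence once $\omega$ is multiplied by a large constant. We call $b(N)$ its \emph{highest slope}. By \ref{dict} and \ref{stable}, neither notion depends on the basis.

\subsection{Frobenius structures}
An \emph{asymptotic Frobenius structure} on a moderate $N$ is an invertible moderate matrix $A$ with $\theta A+NA\approx qA\phi(N)$. We do not require $A$ to be coherent.

\begin{prop}\label{solv}
A coherent $N$ with an asymptotic Frobenius structure is solvable.
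\end{prop}

\begin{proof}
Let $f_j=f_{N_j}$ and $g_j=f_{q\phi(N_j)}$. We have $A^{-1}(\theta A+NA)\approx q\phi(N)$, so $f_j-g_j$ is negligible on every window, by \ref{stable}. Applying $R_3)$ $h$ times gives
\[
g_j(\rho)\le\max\big(f_j(q\rho)/q,\ f_j(q\rho)-1\big),
\]
and also $g_j(\rho)=f_j(q\rho)-h$ whenever $f_j(q\rho)>h+1$.

Suppose that $f_j(\rho)>h+2$, with $\rho/r_j$ in a fixed window and $j$ large. Then $f_j(q\rho)-f_j(\rho)$ and $f_j(q^2\rho)-f_j(q\rho)$ are both $h+o(1)$. By convexity, the second difference is at least $q$ times the first, which is a contradiction.

So $f_j\le h+2$ on every window, for large $j$. The iterates of $t\mapsto\max(t/q,t-1)$ tend to $0$. Applying the displayed inequality at $\rho,q\rho,\dots,q^a\rho$, with $a$ fixed but arbitrary, we conclude that $f_j\to0$ on every window.
\end{proof}

\section{Removing the wild ramification}

\subsection{}
We use Kedlaya's theorem in the following form \cite[22.1.4]{K5}. \emph{Let $N$ be a connection matrix over the Robba ring of a complete field with perfect residue field $\kappa$, such that $f_N(\rho)\to0$ as $\rho\to0$. Then its pullback along a suitable finite separable extension of $\kappa((z))$ has $f(\rho)=0$ for all small $\rho$.}

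\begin{thm}\label{wild}
Let $N$ be a coherent solvable sequence over $K$. Then $b(P^*N)=0$ for some cover $P$. In particular, every solvable module over $\sR_\omega$ has highest slope $0$ over some $\sR'_\omega$.
\end{thm}

\begin{proof}
Extend scalars to the completion $\breve K$ of the maximal unramified extension of $K$. Put $b=b(N)$, and fix a rational number $s>0$ with $(b+1)s<1/(p-1)$.

\smallskip
1) \emph{Return to a fixed annulus.} For each integer $d\ge2$, use \ref{slope} to choose $j=j(d)$ so large that $2r_j\le s/d$ and
\begin{align}
f_{N_j}(\rho)&\le(b+1)\rho&&\text{for }\rho\in r_j[2,2pd],\notag\\
f_{P^*N_j}(\rho)&\ge\big(b(P^*N)-1/d\big)\rho&&\text{for $\rho\ge2r_j$ and all $P$ of order $\le d$.}\label{lower}
\end{align}
Let $Q=Q(d)$ be the largest power of $p$ with $2r_jQ\le s/d$. Then $Q^{-1}[s/d,s]\subset r_j[2,2pd]$.

Take successive antecedents, as in $R_3)$. We obtain a module $M^{(d)}$ over $[s/d,s]$, with $f(\rho)\le(b+1)\rho$, whose pullback by $z\mapsto z^Q$ is the module defined by $N_j$. By Proposition \ref{basis}, it has a connection matrix $N^{(d)}$ that is bounded over $[s/d,s]$ by a constant independent of $d$.

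\smallskip
2) \emph{The limit.} Let $\sU$ be a nonprincipal ultrafilter on the set of indices $d$. Let $K_\sU$ be the ring of bounded sequences in $\breve K$ modulo those tending to $0$ along $\sU$. It is a complete discretely valued field. Its residue field $k_\sU$ is the ultrapower of $\bar k$, and is algebraically closed.

The coefficientwise class of the $N^{(d)}$ is a matrix $N_\sU$ over $K_\sU$, analytic over $(0,s)$. On each compact subinterval of $(0,s)$, the tails of the Laurent series $N^{(d)}$ tend to $0$ uniformly for large $d$. So passage to the limit commutes with sums, products, $\theta$ and Gauss norms.

By \ref{pert} a), $f(\rho)$ is approximated, uniformly in $d$, by an expression in finitely many $|G_i|_\rho$. Hence
\[
f_{N_\sU}(\rho)=\lim_\sU f_{N^{(d)}}(\rho)\le(b+1)\rho .
\]
Kedlaya's theorem now gives a cover $P_\sU$ over $k_\sU$, of some order $e$, and a number $0<\rho_1<s/e$, such that the pullback of $N_\sU$ by $P_\sU$ has $f(\rho_1)=0$.

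Represent $P_\sU$ by a sequence of covers $P_d$ over $\bar k$, all with the same set of exponents as $P_\sU$. Substitution of $P_d$ also commutes with the limit, because $P_d/u^e$ is a unit of $W(\bar k)[[u]]$. The same argument therefore gives
\begin{equation}\label{zero}
\lim_\sU f_{P_d^*N^{(d)}}(\rho_1)=0 .
\end{equation}

\smallskip
3) \emph{Back to $N$.} Let $\tilde P_d$ be the cover whose coefficients are the Teichm\"uller $Q$-th roots of those of $P_d$. Then
\[
\tilde P_d(u)^Q/P_d(u^Q)\in1+pW(\bar k)[[u]].
\]
Take $d\ge e$ with $s/d<\rho_1$, and put $\rho=\rho_1/Q\ge2r_j$. Since $M^{(d)}$ has $f<1$, fact $R_4)$ identifies its pullbacks by $\tilde P_d(u)^Q$ and by $P_d(u^Q)$ near $v(u)=\rho$. The first is defined by $\tilde P_d^*N_j$. The second is the pullback of $P_d^*N^{(d)}$ by $u\mapsto u^Q$. By \eqref{lower} and $R_3)$,
\[
b(\tilde P_d^*N)-\frac1d\ \le\ \frac{f_{\tilde P_d^*N_j}(\rho)}{\rho}\ =\ \frac{f_{P_d^*N^{(d)}}(\rho_1)}{\rho_1}.
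\]
By \eqref{zero}, $b(\tilde P_d^*N)$ tends to $0$ along $\sU$. It lies in $\frac1{n!}\Z_{\ge0}$, so it vanishes for some $d$.
\end{proof}

\section{The tame case}

\subsection{Gluing}
We shall find, at each scale, a basis that is well defined up to a constant matrix. The product of the successive transition matrices has no obvious reason to be moderate: for $\omega=\log(1+x)$, the immediate bound is $p^{O(j^2)}$. The following lemma avoids forming this product. We write $[x]_0$ for the constant term of $x$.

\begin{lemma}\label{glue}
Let $U$ be an invertible moderate matrix over $K$. Suppose that $U_j^{-1}U_{j+1}\approx g_j$, with $g_j$ constant. Then there is a moderate sequence of constant matrices $C_j$ such that $(U_jC_j)$ is coherent and its limit lies in $GL_n(\sR_\omega)$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $|U_j^{\pm1}|\le p^{\gamma w_j}$ over $r_j[2,4]$ for large $j$. Put $L=2\gamma+1$. For a large index $J$, let $Y$ and $Y'$ be the parts of $U_J$ and $U_J^{-1}$ with exponents $|m|\le L2^J$. These are Laurent polynomials. For $j\ge J$, put
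\[
C_j=[U_j^{-1}Y]_0,\qquad C'_j=[Y'U_j]_0 .
\]
At $3r_J$, the differences $Y-U_J$ and $Y'-U_J^{-1}$ have norm at most $p^{(\gamma-L)w_J}$. So $|C_J-1|<1$ and $|C'_J-1|<1$.

For $0<\rho\le3r_J$, the norms of $Y$ and $Y'$ are at most $p^{(\gamma+5L)w_J}$. Hence there is a constant $\gamma'$, \emph{independent of $J$}, such that $|Y|_{3r_j}$, $|Y'|_{3r_j}$, $|C_j|$ and $|C'_j|$ are at most $p^{\gamma'w_j}$ for all $j\ge J$.

Let $\epsilon_j$ be the larger of the norms at $3r_j$ of $U_{j+1}-U_jg_j$ and $U_j^{-1}-g_jU_{j+1}^{-1}$. It is negligible, and
\[
|C_j-g_jC_{j+1}|\le\epsilon_jp^{\gamma'w_j},\qquad|C'_{j+1}-C'_jg_j|\le\epsilon_jp^{\gamma'w_j}.
\]
It follows that $(U_jC_j)$ and $(C'_jU_j^{-1})$ are coherent. Call their limits $X$ and $X'$. Moreover
\[
C'_{j+1}C_{j+1}-C'_jC_j=(C'_{j+1}-C'_jg_j)C_{j+1}+C'_j(g_jC_{j+1}-C_j)
\]
has norm at most $\epsilon_jp^{3\gamma'w_j}$. If $J$ is large enough, this is less than $1$ for every $j\ge J$. By \ref{dict}, $X'X=\lim C'_jC_j$ is then a constant matrix with $|X'X-1|<1$. So $X$ is invertible.
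\end{proof}

\subsection{Modules of slope zero}
\begin{prop}\label{tame}
Let $N$ be a coherent solvable sequence over $K$ with $b(N)=0$ and with an asymptotic Frobenius structure $A$. Put $d=q^{n!}-1$. After the substitution $z\mapsto z^d$, the module over $\sR_\omega$ defined by $\lim N$ has a basis in which the connection matrix is constant and nilpotent.
\end{prop}

\begin{proof}
We omit the index $j$ when possible. Assertions on a window are meant for large $j$.

\smallskip
1) \emph{Action of roots of unity.} Put $Q=Q_j=p^{2j}$. This sequence is moderate, and $Q_j/2^j\to\infty$. By \eqref{tail}, \emph{a moderate sequence of series in $z^{Q}$ is $\approx$ its constant term}.

By \ref{slope}, $f_{N_j}$ is negligible, so it is at most $1/(2Q)$ on any window. For $\zeta\in\mu_Q$, we have $v(\zeta-1)\ge1/Q$. By $R_2)$, the matrices $T(z,\zeta-1)^{\pm1}$ converge and are moderate, uniformly in $\zeta$. The formula
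\[
(\zeta^*y)(z)=T(z,\zeta-1)\,y(\zeta z)
\]
defines the usual action of $\mu_Q$ on the module defined by $N_j$ (\cite{Dw}, \cite[\S13.5]{K5}). It commutes with $\nabla$ and with horizontal maps, and is compatible with duals and exterior powers.

For $a\in\Z/Q\Z$, put $\Pi_a=Q^{-1}\sum_\zeta\zeta^{-a}\zeta^*$. These projectors have sum $1$, are uniformly moderate, and are defined over $K$ by Galois invariance. We say that a vector in the image of $\Pi_a$ has \emph{type} $a$. If $y$ has type $a$, then $z^my$ has type $a+m$, and $\phi(y)$ has type $qa$ for the connection $q\phi(N)$.

If $N'\approx N$, the projectors attached to $N'$ and to $N$ differ negligibly, uniformly in $a$. Indeed, $f_{N'_j}$ is negligible by \ref{stable}. The terms of $T'-T$ of degree at most $Q^2$ are negligible by \ref{pert} b). The terms of $T$ and $T'$ of higher degree are negligible at $x=\zeta-1$ by $R_2)$, since $Q_j/w_j\to\infty$.

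\smallskip
2) \emph{A basis of vectors of pure type.} Let $e_1,\dots,e_n$ be the given basis. The determinants of the matrices $(\Pi_{a_1}e_1,\dots,\Pi_{a_n}e_n)$, taken over all $(a_1,\dots,a_n)$, have sum $1$. For each $j$, choose the $a_l$ so that this matrix $U$ has determinant $\Delta$ with $|[\Delta]_0|\ge1$.

The vector $\Delta\,e_1\wedge\dots\wedge e_n$ has type $a=\sum a_l$. Let $e^\vee$ be dual to $e_1\wedge\dots\wedge e_n$, and write $\Pi_{-a}e^\vee=\Delta'e^\vee$. Then $\Delta'$ is moderate. Since the pairing is equivariant,
\[
\Delta\Delta'=Q^{-1}\sum_\zeta\Delta(\zeta z)\approx[\Delta]_0 .
\]
So $U$ is an invertible moderate matrix.

\smallskip
3) \emph{The types are almost rational.} The matrix $A$ is horizontal from the connection $A^{-1}(\theta A+NA)\approx q\phi(N)$ to the connection $N$. By 1), the $l$-th column of $A\phi(U)$ is $\approx$ a vector of type $qa_l$. Put $\tilde A=U^{-1}A\phi(U)$. Its entry $\tilde A_{il}$ is then $\approx$ the sum of its terms with exponent congruent to $qa_l-a_i$ modulo $Q$.

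Since $\tilde A$ is moderate and invertible, expanding its determinant gives a constant $C$ and permutations $\tau=\tau_j$ with $|\tilde A_{\tau(l),l}|_{3r_j}\ge p^{-Cw_j}$ for all $l$. By \eqref{tail}, a dominant monomial of such an entry has exponent $O(2^j)$. So $qa_l-a_{\tau(l)}$ is congruent modulo $Q$ to an integer $O(2^j)$. As $\tau^{n!}=1$, we obtain
\[
da_l\equiv m_l\pmod Q,\qquad m_l=O(2^j).
\]

Now substitute $z\mapsto z^d$. This preserves the hypotheses and multiplies the types by $d$. Then multiply the $l$-th column of $U$ by $z^{-m_l}$, which is moderate and invertible. We have reduced to the case where \emph{all the columns of $U$ have type $0$}.

\smallskip
4) \emph{Conclusion.} The matrix $U^{-1}(\theta U+NU)$ is now a series in $z^Q$. So it is $\approx$ a constant matrix $H=H_j$. By the first paragraph of 3), $U^{-1}A\phi(U)$ is likewise $\approx$ a constant matrix $F$, which is moderate and invertible.

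The Frobenius relation gives $F^{-1}HF\approx q\sigma(H)$. Hence $\Tr H^i\approx q^i\sigma(\Tr H^i)$ for $1\le i\le n$. Since $|t-q^i\sigma(t)|=|t|$, these traces are negligible. By the Cayley--Hamilton theorem, $H^n\approx0$.

The columns of $U_{j+1}$ are fixed by $\mu_{Q_j}$ for the connection $N_{j+1}\approx N_j$. By 1), they are $\approx$ vectors of type $0$ for $N_j$. So $U_j^{-1}U_{j+1}$ is $\approx$ a constant matrix, and \ref{glue} gives $X=\lim U_jC_j\in GL_n(\sR_\omega)$.

With the notation of the proof of \ref{glue}, the matrices $X'X$ and $X'\nabla X=\lim C'_jH_jC_j$ are constant. So $H_\infty=X^{-1}\nabla X$ is constant. Finally,
\[
XH_\infty^n=\nabla^nX=\lim U_jH_j^nC_j=0.\qedhere
\]
\end{proof}

\section{The $p$-adic local monodromy theorem over $\sR_\omega$}

\subsection{}
We first prove that b) implies a) in Theorem \ref{mono}, together with the last assertion of that theorem.

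\begin{thm}\label{main}
Suppose that $\log x=O(\omega(x))$. Every differential module over $\sR_\omega$ admitting a Frobenius structure has a basis of solutions in some $\sR'_\omega[\log z]$. The category of these modules is $\otimes$-equivalent to $Rep_{\bar K}(\sI\times\bG_a)$, and each of them comes from $\sE^\dagger$.
\end{thm}

\begin{proof}
Adapt $\omega$ to the entries of the connection matrix, of a Frobenius matrix and of its inverse. By \ref{dict}, truncation gives a coherent $N$ with an asymptotic Frobenius structure $A$. By \ref{solv}, $N$ is solvable. By \ref{wild}, there is a cover $P$ with $b(P^*N)=0$. We enlarge $K$ so that it contains the coefficients of $P$.

We need an asymptotic Frobenius structure on $P^*N$ for the substitution $u\mapsto u^q$. Write $P^\sigma(u^q)=(1+x)P(u)^q$, so that $x\in pW(\bar k)[[u]]$. Let $T_j^\sigma$ be the Taylor matrix of $N_j$, with $\sigma$ applied to its coefficients. Since $f_{N_j}\to0$, the matrices $T_j^\sigma(P(u)^q,x)^{\pm1}$ are moderate by $R_2)$. By $R_4)$, the product
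\[
A_j(P(u))\,T_j^\sigma(P(u)^q,x)
\]
is the required structure.

Proposition \ref{tame} now shows that, after the substitution $z=P(u^d)$, the module has a basis $X$ over $\sR_{\omega,u}$ with constant nilpotent connection matrix $H$. As $p\nmid d$, the polynomial $P(u^d)$ is again a cover. By \ref{cover}, $X\exp(-H\log u)$ is a basis of solutions in $\sR'_\omega[\log z]$.

For the second assertion, let $\tilde\sE^\dagger$ be the union of the $\sE'^\dagger$, and put
\[
\mathcal B=(\sR_\omega\otimes_{\sE^\dagger}\tilde\sE^\dagger)[\log z].
\]
By \ref{cover}, its ring of constants is $\bar K$. The group $\sI\times\bG_a$ acts on $\mathcal B$, the second factor by translating $\log z$, and the invariants are $\sR_\omega$. Put $V(M)=(M\otimes\mathcal B)^{\nabla=0}$. We have shown that $V(M)\otimes_{\bar K}\mathcal B=M\otimes\mathcal B$. So $V$ is a $\otimes$-functor, and taking invariants shows that it is fully faithful.

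Every representation of $\sI\times\bG_a$ is a sum of tensor products of a representation $W$ of $\sI$ with finite image and a Jordan block. The representation $W$ comes from the module $(W\otimes\tilde\sE^\dagger)^\sI$ over $\sE^\dagger$. This module admits a Frobenius structure, because $W$ is defined over a cyclotomic number field, on which a power of $\sigma$ is trivial. A Jordan block comes from the equation $\theta^my=0$, which also admits one. So $V$ is essentially surjective, and every object comes from $\sE^\dagger$.
\end{proof}

\subsection{The condition on the weight is necessary}\label{necessity}
Let $\omega$ be any weight for which \ref{mono} a) holds. Put $g=\sum_{i\ge0}z^{q^i}$ and
\[
N=\begin{pmatrix}0&g\\0&0\end{pmatrix},\qquad A=\begin{pmatrix}1&-qz\\0&q\end{pmatrix}.
\]
Then $\theta A+NA=qA\phi(N)$.

Take a fundamental matrix of solutions in $\sR'_\omega[\log z]$. The entries of its second row generate the unit ideal, so one of them, say $t$, is not nilpotent. If $y$ is the entry above it, then $\theta t=0$ and $\theta y=-gt$.

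Let $\Tr$ be the trace down to $\sR_\omega[\log z]$. By Newton's identities, $\Tr(t^a)\ne0$ for some $a\ge1$. This trace is killed by $\theta$, so it lies in $\bar K$. Since $\theta\Tr(t^{a-1}y)=-g\Tr(t^a)$, the series $g$ has a primitive for $\theta$ in $\sR_\omega[\log z]$.

Neither $g$ nor any element of $\theta(\sR_\omega)$ has a constant term, so this primitive does not involve $\log z$. Thus $\sum_iq^{-i}z^{q^i}\in\sR_\omega$. This means that $i=O(\omega(q^i))$, which is condition b). Theorem \ref{mono} is proved. \qed

\section{Annuli of prescribed width}

\subsection{Proof of Theorem \ref{thick}}
We proceed in three steps.

\smallskip
1) \emph{The bound on the slope.} Let $M$ be a module over $\sR_s$ with a Frobenius structure, and let $f$ be its radius function. By $R_3)$, $f(\rho/q^i)\to0$ as $i\to\infty$. Since $f$ is convex, $f(\rho)/\rho$ is nondecreasing on $(0,s)$.

Suppose that $f$ reaches the value $p/(p-1)$. The interval is open, so there is a $\rho$ with
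\[
\frac p{p-1}<f(\rho)<\frac p{p-1}+1 .
\]
By $R_3)$, a first pullback by $z\mapsto z^p$ replaces this value by $f(\rho)-1$, which lies strictly between $f(\rho)/p$ and $p/(p-1)$. Each further pullback divides it by $p$. So $f(\rho/q)>f(\rho)/q$, which is a contradiction.

Hence $f<p/(p-1)$ everywhere, and $f(\rho/q)=f(\rho)/q$ by $R_3)$. The nondecreasing function $f(\rho)/\rho$ is therefore a constant $b$. By definition, $b$ is the highest $p$-adic slope of $M\otimes\sR$. We obtain $b\le\lambda_s$.

\smallskip
2) \emph{Full faithfulness.} Let $M$ and $M'$ be two such modules, and choose $\phi$ for which both have a Frobenius structure. By 1) and $R_3)$, pullback by $\phi^i$ gives a semilinear bijection between the spaces of horizontal maps
\[
\Hom_{\sR_s}(M,M')\quad\text{and}\quad\Hom_{\sR_{s/q^i}}(M,M').
\]
So these spaces have the same finite dimension over $\bar K$. Restriction from the first to the second is injective, and hence bijective. Every horizontal map over $\sR$ is defined over some $\sR_{s/q^i}$, so it extends to $\sR_s$.

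\smallskip
3) \emph{Extension.} Let $M$ be a module over $\sR$ with a Frobenius structure and with highest slope $b\le\lambda_s$. It comes from a module with Frobenius structure over $\sR_t$, where $t=s/q^i$ and $i$ is large. By 1), $f(\rho)=b\rho$ on $(0,t)$.

Taking an antecedent multiplies the interval by $p$ and preserves the formula $f(\rho)=b\rho$. Since $b\rho<1/(p-1)$ for $\rho<s/p$, we can do this $hi$ times. After twisting by $\sigma^{-i}$, we obtain a module $M'$ over $\sR_s$ with $f(\rho)=b\rho$ and $\phi^{i*}M'\cong M$.

The modules $\phi^*M'$ and $M'\otimes\sR_{s/q}$ have $f<p/(p-1)$, and their pullbacks by $\phi^i$ are isomorphic. By $R_3)$, they are isomorphic. So $M'$ has a Frobenius structure, and $M'\otimes\sR_t\cong\phi^{i*}M'\cong M$.

\smallskip
This proves the equivalence. By \cite[7.1.1, 7.1.2]{A}, the modules over $\sR$ admitting a Frobenius structure are the representations of $\sI\times\bG_a$, and their $p$-adic slopes are the upper ramification breaks. This identifies the group. \qed

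\subsection{}
We end with the consequence for individual modules: they are quasi-unipotent on the whole annulus on which they are given.

\begin{cor}
Let $M$ be a module over $\sR_s$ admitting a Frobenius structure, and let $\Gamma$ be the finite quotient of $\sI$ that acts faithfully on its solutions. The $\Gamma$-extension $\sR'$ of $\sR$ extends to a finite \'etale Galois cover of the whole annulus $p^{-s}<|z|<1$, and $M$ is unipotent on that cover.
\end{cor}

\begin{proof}
By \ref{thick}, $\Gamma$ is a quotient of $\sI/\sI^{>\lambda_s}$. So the differential module $\sR'$, which corresponds to the regular representation of $\Gamma$, extends to $\sR_s$.

By full faithfulness, its unit, its multiplication and the action of $\Gamma$ extend. So does the isomorphism $\sR'\otimes\sR'\cong\prod_\Gamma\sR'$, which makes the extension finite \'etale and Galois. Finally, there is an $\sR'$-linear horizontal isomorphism $M\otimes\sR'\cong M_0\otimes\sR'$, where $M_0$ has a constant nilpotent connection matrix. It extends for the same reason.
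\end{proof}

\appendix
\section{Bounded connection matrices on a closed annulus}

\subsection{}
The proof of \ref{wild} used the following bound, which is uniform as $\alpha\to0$. The argument adapts the classical description of reflexive modules on a cyclic quotient singularity.

\begin{prop}\label{basis}
Let $E$ be a complete discretely valued field of characteristic $(0,p)$, with uniformizer $\pi$ and residue field $\kappa$. Let $0<\alpha<\beta$ be rational. Let $M$ be a differential module on the annulus over $[\alpha,\beta]$, with coefficients in $E$ and with $f<1/(p-1)$. Then $M$ has a basis in which $|N|_\rho\le p^{2(\beta+v(\pi))}$ for $\alpha\le\rho\le\beta$.
\end{prop}

\begin{proof}
Let $S$ be the ring of the annulus. For $\rho\in\{\alpha,\beta\}$, let $F_\rho$ be the completion of its fraction field for $|\cdot|_\rho$. This field is discretely valued. Since $f(\rho)<1/(p-1)$, the matrices $i!\,G_i$ are bounded. So the iterates under $\nabla$ of a basis span a $\nabla$-stable lattice in $M\otimes F_\rho$. The associated norm satisfies $\|\nabla y\|_\rho\le\|y\|_\rho$.

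It suffices to find a basis of $M$ that is orthogonal for both norms. Indeed, after multiplying each basis vector by a suitable $\pi^iz^m$, both its norms are within a factor $p^{\beta+v(\pi)}$ of $1$. This gives the bound at $\alpha$ and $\beta$, and the maximum principle gives it in between.

Choose a root $\varpi$ of $\pi$ such that $\alpha=a_0v(\varpi)$ and $\beta-\alpha=a\,v(\varpi)$, with $a_0$ and $a$ integers. Adjoin $x$ with $x^a=z/\varpi^{a_0}$, and put $x'=\varpi/x$. The ring
\[
O=\mathcal O_{E(\varpi)}\langle x,x'\rangle/(xx'-\varpi)
\]
is a regular noetherian domain of dimension $2$. The ring $S'=O[1/\varpi]$ is graded by the finite abelian group $\langle\varpi,x\rangle/\langle\pi,z\rangle$. Each homogeneous piece is $S$ times a monomial in $\varpi$ and $x$. The pieces are orthogonal for the two boundary norms, which correspond to the primes $(x)$ and $(x')$ of $O$.

Extend the two norms to $M\otimes_SS'$, and let $\mathcal L$ be the intersection of the two unit balls. It is a finitely generated graded $O$-module. Its localizations at $(x)$ and $(x')$ are the lattices of the two norms, and it is the intersection of its localizations at the primes of height one. So it is reflexive, and hence projective.

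The quotients $\mathcal L/x'\mathcal L$ and $\mathcal L/x\mathcal L$ are finitely generated, torsion-free and graded over $\kappa[x]$ and $\kappa[x']$ respectively. Every graded ideal of these rings has a homogeneous generator, so both quotients have homogeneous bases. After a constant change of one basis, preserving degrees, the two bases agree in $\mathcal L/(x,x')\mathcal L$. They then glue to a homogeneous basis of $\mathcal L/\varpi\mathcal L$ over $\kappa[x,x']/(xx')$.

By Nakayama's lemma, this basis lifts to a homogeneous basis of $\mathcal L$, which is orthonormal for both norms. Each of its vectors is a monomial times an element of $M$. These elements form the required basis of $M$.
\end{proof}

\end{document}
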